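\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\def\Ho{\operatorname{Ho}}
\def\pr{\operatorname{pr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cocycle categories and properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ and $Y$ be objects of a closed model category $\M$. Many of
the morphisms of the homotopy category that one meets in practice,
such as those given by \v{C}ech cocycles, torsors and group
extensions, come from diagrams
\begin{equation*}
X \xleftarrow{f} Z \xrightarrow{g} Y
\end{equation*}
in which $f$ is a weak equivalence. Jardine \cite{J} calls these
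diagrams cocycles, and makes them the objects of a category $H(X,Y)$.
His main result \cite[Theorem 2]{J} says that the function
\begin{equation*}
\phi: \pi_{0}H(X,Y) \to [X,Y], \qquad (f,g) \mapsto gf^{-1},
\end{equation*}
is a bijection for all $X$ and $Y$, provided that $\M$ is right proper
and its weak equivalences are closed under finite products. The
theorem is useful because it places no condition on the objects. For
fibrant $Y$ the hypotheses on $\M$ are not needed, and Dugger \cite{D}
shows in that case that the nerve $BH(X,Y)$ is a model for the whole
mapping space.

The conclusion of Jardine's theorem has since been strengthened.
Cisinski \cite{C} and Low \cite{L} proved that cocycle categories
compute mapping spaces in any category of fibrant objects in the sense
of Brown \cite{Br}. As Low points out, this covers every model
category which satisfies Jardine's hypotheses. Arakawa and Cnossen
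\cite{AC} have recently given a general treatment of such formulas for
relative $\infty$-categories. These results supply sufficient
conditions, and the conditions are a real constraint: Meadows \cite{M}
had to construct a new, right proper model for local higher category
theory in order to use cocycles there. To my knowledge it has not been
determined whether Jardine's hypotheses can be weakened, or whether
they are necessary.

This paper settles both questions. Rezk \cite{R} showed that $\M$ is
right proper if and only if each weak equivalence $B \to B'$ induces
an equivalence $\Ho(\M/B) \to \Ho(\M/B')$. Say that $\M$ is {\it
$\pi_{0}$-proper} if these functors are just bijective on isomorphism
classes. Theorem \ref{th main} asserts that, in an arbitrary closed
model category,
\begin{quote}
{\it $\phi$ is a bijection for all $X$ and $Y$ if and only if $\M$ is
$\pi_{0}$-proper and its weak equivalences are closed under finite
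products.}
\end{quote}
It is proved in the first section. The sufficiency follows the plan of
Jardine's proof, and the necessity shows that the hypotheses admit no
further weakening.

Section 2 shows that Theorem \ref{th main} is strictly more general
than Jardine's theorem. It contains an explicit model category which
is not right proper, and in which cocycles nevertheless classify all
morphisms (Theorem \ref{th marked}).

The remaining sections show that such an example can exist only at the
level of path components, and never for a topos with the monomorphisms
as cofibrations. Both results depend on a test for right properness
which appears in Section 3. In Section 4 we prove that cocycle
categories compute all mapping spaces {\it if and only if} Jardine's
hypotheses hold, and that these hypotheses are already forced by
$\pi_{0}$ and $\pi_{1}$ (Theorem \ref{th spaces}). This is the
converse, for model categories, of the result of Cisinski and Low. In
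Section 5 we prove that for a model structure on a topos whose
cofibrations are the monomorphisms, the bijectivity of $\phi$ is by
itself equivalent to Jardine's hypotheses (Theorem \ref{th topos}).
That case includes all left Bousfield localizations of simplicial
presheaves and simplicial sheaves.

\section{Cocycles and slices}

Throughout, $\M$ is a closed model category in the sense of Quillen's
axioms {\bf CM1}--{\bf CM5}. Only finite limits and colimits are
required, and factorizations need not be functorial. Nerves and path
components of large categories are formed in a larger universe. We
write $[X,Y]$ for the morphisms of $\Ho(\M)$, and $a \simeq b$ means
that $a$ and $b$ are equal in $\Ho(\M)$.

Two standard facts \cite[II.1]{GJ} will be used without comment. A map
is a weak equivalence if and only if it is invertible in $\Ho(\M)$. If
$T$ is cofibrant and $Y$ is fibrant, then each element of $[T,Y]$ is
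represented by a map, and any two representatives are joined by a left
homotopy on any prescribed cylinder object for $T$.

These facts also apply to the slice category $\M/B$, whose weak
equivalences, fibrations and cofibrations are created in $\M$. Let
$W(B)$ be the category whose objects are the maps $A \to B$ and whose
morphisms are the weak equivalences over $B$. Each morphism of
$\Ho(\M/B)$ is the composite of a single map over $B$ with weak
equivalences and their inverses. Hence $\pi_{0}W(B)$ is the class of
isomorphism classes of $\Ho(\M/B)$, and the forgetful functor
$\Ho(\M/B) \to \Ho(\M)$ reflects isomorphisms.

Composition with a map $w: B \to B'$ is a left Quillen functor
$w_{\ast}: \M/B \to \M/B'$ which preserves all weak equivalences. Its
right adjoint is pullback. Rezk \cite[Proposition 2.5]{R} proves that
the functor
\begin{equation}\label{eq rezk}
w_{\ast}: \Ho(\M/B) \to \Ho(\M/B')
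\end{equation}
is an equivalence if and only if every pullback of $w$ along a
fibration is a weak equivalence. The model category $\M$ is {\it right
proper} if all weak equivalences $w$ have this property. It is {\it
$\pi_{0}$-proper} if all weak equivalences $w$ induce bijections
\begin{equation*}
w_{\ast}: \pi_{0}W(B) \to \pi_{0}W(B').
\end{equation*}
Thus, right proper model categories are $\pi_{0}$-proper. The weak
equivalences are {\it closed under finite products} if $w \times
1_{Z}$ is a weak equivalence for each weak equivalence $w$ and each
object $Z$.

A {\it cocycle} from $X$ to $Y$ is a map $(f,g): Z \to X \times Y$
such that $f$ is a weak equivalence, and $H(X,Y)$ is the full
subcategory of $\M/(X \times Y)$ on the cocycles. By the two of three
axiom, $H(X,Y)$ is a union of path components of $W(X \times Y)$.

\begin{theorem}\label{th main}
The following are equivalent for a closed model category $\M$:
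\begin{itemize}
\item[1)] The function $\phi: \pi_{0}H(X,Y) \to [X,Y]$ is a bijection
for all $X$ and $Y$.
\item[2)] $\M$ is $\pi_{0}$-proper, and its weak equivalences are
closed under finite products.
\end{itemize}
\end{theorem}

The theorem is deduced from three lemmas. The first is known; compare
\cite[Lemma 4]{J} and \cite{D}.

\begin{lemma}\label{lem fibrant}
If $Y$ is fibrant, then $\phi: \pi_{0}H(X,Y) \to [X,Y]$ is a bijection
for all $X$.
\end{lemma}

\begin{lemma}\label{lem products}
If $\phi$ is a bijection for all $X$ and $Y$, then the weak
equivalences are closed under finite products.
\end{lemma}

\begin{lemma}\label{lem lift}
Suppose that $\phi$ is a bijection for all fibrant $X$ and all $Y$.
\begin{itemize}
\item[1)] For each $v \in [E,B]$ there are a map $z: Z \to B$ with $Z$
cofibrant and an isomorphism $u \in [Z,E]$ such that $vu \simeq z$.
\item[2)] Let $t: T \to B$ and $a: A \to B$ be maps, and let $u \in
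[T,A]$ satisfy $au \simeq t$. Then $u$ is the image of a morphism $t
\to a$ of $\Ho(\M/B)$. In particular, if $T$ is cofibrant and $a$ is a
fibration, then $u$ is represented by a map $r: T \to A$ with $ar=t$.
\item[3)] $\M$ is $\pi_{0}$-proper.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th main}]
Lemmas \ref{lem products} and \ref{lem lift} show that 1) implies 2).

Assume 2), and choose a weak equivalence $j: Y \to Y'$ with $Y'$
fibrant. Then $1 \times j$ is a weak equivalence, so it induces a
bijection
\begin{equation*}
\pi_{0}W(X \times Y) \to \pi_{0}W(X \times Y').
\end{equation*}
An object over $X \times Y$ is a cocycle exactly when its image over
$X \times Y'$ is one. The bijection therefore restricts to a bijection
$\pi_{0}H(X,Y) \to \pi_{0}H(X,Y')$, which is compatible under $\phi$
with the bijection $[X,Y] \to [X,Y']$. Now apply Lemma \ref{lem
fibrant}.
\end{proof}

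\begin{proof}[Proof of Lemma \ref{lem fibrant}]
Choose a weak equivalence $c: T \to X$ with $T$ cofibrant. Each
element of $[X,Y]$ has the form $\phi(c,k)$ for a map $k: T \to Y$, so
$\phi$ is surjective.

Factor a cocycle $Z \to X \times Y$ as a trivial cofibration followed
by a fibration $V \to X \times Y$. Since $Y$ is fibrant, the map $V
\to X$ is a trivial fibration, and $c$ lifts to $V$. Every path
component thus contains a cocycle $(c,k)$. If $\phi(c,k) =
\phi(c,k')$, there is a homotopy $h: C \to Y$ from $k$ to $k'$ on a
cylinder object with projection $\sigma: C \to T$. It gives a path
$(c,k) \to (c\sigma,h) \leftarrow (c,k')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem products}]
We show that the projections induce a bijection
\begin{equation}\label{eq product}
[T,X \times Y] \to [T,X] \times [T,Y]
\end{equation}
for all $T$, $X$ and $Y$. It then follows from the Yoneda lemma that
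$w \times 1$ is invertible in $\Ho(\M)$ whenever $w$ is.

Let $\xi$ and $\xi'$ be morphisms of $\Ho(\M)$ with source $T$.
Represent $\xi$ by a cocycle $(f,g)$, and then represent $\xi'f$ by a
cocycle $(f',g')$. The map $s=ff': Z \to T$ is a weak equivalence, and
both $\xi s$ and $\xi's$ are represented by maps of $\M$. This shows
that (\ref{eq product}) is surjective.

The same observation reduces injectivity to the following claim: if
$a,a': Z \to X$ and $b,b': Z \to Y$ are maps with $a \simeq a'$ and $b
\simeq b'$, then $(a,b) \simeq (a',b')$. Since $\phi$ is injective,
there is a path from $(1,a)$ to $(1,a')$ in $H(Z,X)$. The functor
\begin{equation*}
H(Z,X) \to H(Z,X \times Y), \qquad (f,g) \mapsto (f,(g,bf)),
\end{equation*}
takes it to a path from $(1,(a,b))$ to $(1,(a',b))$. Hence $(a,b)
\simeq (a',b)$. By symmetry, $(a',b) \simeq (a',b')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem lift}]
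For 1), choose a weak equivalence $j: E \to X$ with $X$ fibrant, and
represent $vj^{-1}$ by a cocycle $(f,z): Z \to X \times B$. We may
replace $Z$ by a cofibrant model. Put $u = j^{-1}f$.

For 2), choose a weak equivalence $j: T \to X$ with $X$ fibrant, and
represent $uj^{-1}$ by a cocycle $(f,g): Z \to X \times A$. The
cocycles $(j,t)$ and $(f,ag)$ have the same image in $[X,B]$, so they
are joined by a path in $H(X,B)$. This path defines an isomorphism
$\zeta: t \to ag$ in $\Ho(\M/B)$. All of its maps commute with the
weak equivalences to $X$, so the image of $\zeta$ in $\Ho(\M)$ is
$f^{-1}j$. The morphism $g\zeta: t \to a$ then has image $gf^{-1}j
\simeq u$.

By 1) and 2), the functor $\Ho(\M/B) \to \Ho(\M)/B$ is essentially
surjective and full. It reflects isomorphisms, so it is bijective on
isomorphism classes. A weak equivalence $B \to B'$ induces an
isomorphism of categories $\Ho(\M)/B \to \Ho(\M)/B'$, and 3) follows.
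\end{proof}

\begin{remark}\label{rem fibrant source}
If $\M$ is right proper and $X$ is fibrant, then $\phi$ is a bijection
for all $Y$, with no hypothesis on products. Indeed, the map $1 \times
j$ in the proof of Theorem \ref{th main} is the pullback of $j$ along
the fibration $X \times Y' \to Y'$, so it is a weak equivalence and
that proof applies.
\end{remark}

\section{Marked complexes}

Fix a field $k$. A {\it marked complex} $X$ consists of a linear map
$d: X_{1} \to X_{0}$ of $k$-vector spaces and a subspace $X_{m}
\subset X_{1}$ such that
\begin{equation}\label{eq marked}
d(X_{m}) = d(X_{1}).
\end{equation}
The name is borrowed from marked simplicial sets. Morphisms are chain
maps which preserve the marked subspaces, and the resulting category
is denoted by $\N$. Write $h_{1}X$ and $h_{0}X$ for the kernel and
cokernel of $d$.

The larger category obtained by omitting (\ref{eq marked}) is complete
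and cocomplete. Its limits are formed termwise, and a colimit is the
colimit of the complexes, marked by the sum of the images of the
markings. The subcategory $\N$ is coreflective: the right adjoint to
the inclusion replaces $X_{1}$ by $d^{-1}(d(X_{m}))$. It follows that
$\N$ is complete and cocomplete, and that a limit in $\N$ is computed
by applying this right adjoint to the termwise limit.

Say that a morphism $p: X \to Y$ of $\N$ is
\begin{itemize}
\item[1)] a {\it weak equivalence} if it induces isomorphisms on
$h_{0}$ and $h_{1}$,
\item[2)] a {\it cofibration} if $X_{0} \to Y_{0}$ is injective,
\item[3)] a {\it fibration} if $X_{m} = p^{-1}(Y_{m})$ and $X_{m} \to
Y_{m}$ is surjective.
\end{itemize}

\begin{theorem}\label{th marked}
With these definitions, $\N$ is a closed model category which is not
right proper. It is $\pi_{0}$-proper and its weak equivalences are
closed under finite products, so that $\phi: \pi_{0}H(X,Y) \to [X,Y]$
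is a bijection for all marked complexes $X$ and $Y$.
\end{theorem}

\begin{proof}
For a vector space $V$, let $D(V)$ be the acyclic complex $1: V \to
V$, with all of $V$ marked. A morphism $D(V) \to X$ is the same as a
linear map $V \to X_{m}$.

{\it The model axioms.} We have checked {\bf CM1}, and the two of
three and retract axioms are clear. It remains to find liftings and
factorizations.

A morphism $p: X \to Y$ is a weak equivalence if and only if its
mapping cone is acyclic, that is, if and only if $X_{1} \cong X_{0}
\times_{Y_{0}} Y_{1}$ and $Y_{0} = p(X_{0}) + d(Y_{1})$. If $p$ is a
fibration, then $d(Y_{1}) = d(Y_{m}) \subset p(X_{0})$. A trivial
fibration is therefore surjective in degree $0$, and satisfies
\begin{equation*}
X_{1} = X_{0} \times_{Y_{0}} Y_{1}, \qquad
X_{m} = X_{0} \times_{Y_{0}} Y_{m}.
\end{equation*}
Conversely, for any surjection $X_{0} \to Y_{0}$ these formulas define
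a marked complex $X$ and a trivial fibration $X \to Y$. Lifts of a
morphism $A \to Y$ to $X$ correspond bijectively to lifts of $A_{0}
\to Y_{0}$ to $X_{0}$. Hence cofibrations lift against trivial
fibrations. Taking $X_{0} = A_{0} \oplus Y_{0}$ factors any morphism
$A \to Y$ as a cofibration followed by a trivial fibration.

For the other factorization of $A \to Y$, form the evident morphism
$p: A \oplus D(Y_{m}) \to Y$, and enlarge the marking of its source to
$p^{-1}(Y_{m})$. Enlarging a marking preserves (\ref{eq marked}). Then
$p$ is a fibration, and the inclusion of $A$ is a trivial cofibration.

Finally, let $i: A \to B$ be a trivial cofibration. We have $B_{0} =
i(A_{0}) + d(B_{m})$, so there is a subspace $V \subset B_{m}$ which
$d$ maps isomorphically onto a complement of $i(A_{0})$. The weak
equivalence $A \oplus D(V) \to B$ is bijective in degree $0$, and so
it is an isomorphism of the underlying chain complexes. Given a
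lifting problem for $i$ and a fibration $p: X \to Y$, lift $V \to
Y_{m}$ to $X_{m}$. This defines a chain map $B \to X$ which solves the
problem, and it preserves markings because $X_{m} = p^{-1}(Y_{m})$.

{\it Failure of right properness.} Let $B$ and $B'$ be the complex $k
\to 0$, with the markings $0$ and $k$ respectively. The identity chain
map is a weak equivalence $B \to B'$, and the identity in degree $1$
defines a fibration $D(k) \to B'$. The termwise pullback is the
complex $1: k \to k$ with zero marking, so the pullback $P$ in $\N$ is
the complex $0 \to k$. Since $h_{0}P = k$ and $D(k)$ is acyclic, the
map $P \to D(k)$ is not a weak equivalence.

{\it The conditions of Theorem \ref{th main}.} Finite products in $\N$
are direct sums, so they preserve weak equivalences. For
$\pi_{0}$-properness, it suffices to show that homology identifies
$\pi_{0}W(B)$, for every $B$, with the isomorphism classes of graded
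vector spaces $V=(V_{0},V_{1})$ over $h_{\ast}B$.

Let $T(V)$ be $V$ with zero differential and zero marking. A morphism
$T(V) \to B$ is a pair of linear maps $V_{0} \to B_{0}$ and $V_{1} \to
h_{1}B$. Every graded map $V \to h_{\ast}B$ is therefore induced by a
morphism, and this proves surjectivity.

Suppose that $A$ and $A'$ are objects over $B$ whose homologies are
both isomorphic to $V$ over $h_{\ast}B$. Realize the isomorphisms by
weak equivalences $T(V) \to A$ and $T(V) \to A'$. The composites
$a,a': T(V) \to B$ agree in homology, so $a_{1}=a'_{1}$, and by
(\ref{eq marked}) there is a linear map $\kappa: V_{0} \to B_{m}$ with
$a'_{0}-a_{0} = d\kappa$. There are two weak equivalences $T(V) \to
T(V) \oplus D(V_{0})$ which are the inclusion in degree $1$, and are
given in degree $0$ by $v \mapsto (v,0)$ and $v \mapsto (v,v)$. Their
composites with
\begin{equation*}
(a,\kappa): T(V) \oplus D(V_{0}) \to B
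\end{equation*}
are $a$ and $a'$. Thus $A$ and $A'$ lie in the same path component of
$W(B)$.
\end{proof}

\section{A test for right properness}

The bijectivity of $\phi$ does not imply right properness, but it does
reduce right properness to a question about endomorphisms of
pullbacks. We begin with a standard reduction.

\begin{lemma}\label{lem reduce}
Suppose that every pullback along a fibration of a trivial cofibration
with fibrant target is a weak equivalence. Then $\M$ is right proper.
\end{lemma}

\begin{proof}
The maps $w$ for which (\ref{eq rezk}) is an equivalence satisfy the
two of three property. By Rezk's criterion they include the trivial
fibrations and the trivial cofibrations with fibrant target. By
factorization they include all weak equivalences with fibrant target.
For an arbitrary weak equivalence $w: B \to B'$, choose a weak
equivalence $j$ from $B'$ to a fibrant object. Then $j$ and $jw$
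belong to the class, and so does $w$.
\end{proof}

\begin{lemma}\label{lem test}
Suppose that $\phi$ is a bijection for all fibrant $X$ and all $Y$.
Let
\begin{equation}\label{eq square}
\xymatrix{
P \ar[r]^{q} \ar[d]_{g} & E \ar[d]^{p} \\
B \ar[r]_{w} & B'
}
\end{equation}
be a pullback in which $w$ is a weak equivalence and $p$ is a
fibration, and let $c: T \to P$ be a weak equivalence with $T$
cofibrant. Assume that every map $e: T \to P$ satisfying
\begin{equation*}
ge = gc \quad \text{and} \quad qe \simeq qc
\end{equation*}
is a weak equivalence. Then $q$ is a weak equivalence.
\end{lemma}

\begin{proof}
Apply part 1) of Lemma \ref{lem lift} to $w^{-1}p$. We obtain a map
$z: Z \to B$ with $Z$ cofibrant, and an isomorphism $u \in [Z,E]$ with
$pu \simeq wz$. By part 2), $u$ is represented by a weak equivalence
$Z \to E$ over $B'$, and this determines a map $Z \to P$. Factor the
latter as a trivial cofibration $Z \to A$ followed by a fibration $s:
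A \to P$. Then $qs$ is a weak equivalence and $gs$ is a fibration.

Put $v = (qs)^{-1}qc \in [T,A]$. We have
\begin{equation*}
wgsv \simeq pqsv \simeq pqc \simeq wgc,
\end{equation*}
so that $gsv \simeq gc$. By part 2) of Lemma \ref{lem lift}, $v$ is
represented by a map $r: T \to A$ with $gsr = gc$. Since also $qsr
\simeq qc$, the map $e=sr$ is a weak equivalence by assumption.

Now $sr$ and $qs$ are invertible in $\Ho(\M)$. It follows that $s$ is
invertible there, and hence that $q$ is.
\end{proof}

\section{Mapping spaces}

Let $L^{H}(X,Y)$ denote the mapping space in the hammock localization
of $\M$ \cite{DK}. Regarding a string of cocycle morphisms as a
hammock defines a map
\begin{equation*}
\Phi: BH(X,Y) \to L^{H}(X,Y),
\end{equation*}
which is natural in $Y$ and induces $\phi$ on path components.

We need three results from the literature. First, a weak equivalence
$Y \to Y'$ induces a weak equivalence $L^{H}(X,Y) \to L^{H}(X,Y')$
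\cite[\S 3]{DK}. Second, all maps $\Phi$ are weak equivalences if $\M$
admits a homotopy calculus of right fractions, as defined by Dwyer and
Kan \cite[\S 6]{DK}. Third, every category of fibrant objects admits
such a calculus, and a model category satisfying Jardine's hypotheses
is a category of fibrant objects with the same weak equivalences
\cite[Introduction]{L}; see also \cite[Proposition 3.23]{C}.

\begin{theorem}\label{th spaces}
The following are equivalent for a closed model category $\M$:
\begin{itemize}
\item[1)] $\M$ is right proper, and its weak equivalences are closed
under finite products.
\item[2)] $\M$ admits a homotopy calculus of right fractions.
\item[3)] The map $\Phi$ is a weak equivalence for all $X$ and $Y$.
\item[4)] For each $X$ and each weak equivalence $Y \to Y'$ with $Y'$
fibrant, the map $BH(X,Y) \to BH(X,Y')$ is bijective on $\pi_{0}$, and
is surjective on $\pi_{1}$ at all base points.
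\end{itemize}
\end{theorem}

\begin{proof}
The implications $1) \Rightarrow 2) \Rightarrow 3) \Rightarrow 4)$
follow from the results just quoted.

Assume 4). By Lemma \ref{lem fibrant}, $\phi$ is a bijection for all
$X$ and $Y$, and so the weak equivalences are closed under finite
products by Lemma \ref{lem products}.

To prove right properness we use Lemmas \ref{lem reduce} and \ref{lem
test}. Take a square (\ref{eq square}) with $B'$ fibrant, so that $E$
is fibrant. Take maps $c,e: T \to P$ as in Lemma \ref{lem test}, and
put $t = gc = ge$. We must show that $e$ is a weak equivalence.

Choose a cylinder object $C$ for $T$, with ends $i_{0},i_{1}$ and
projection $\sigma$. Since $qe \simeq qc$, there is a map $h: C \to E$
with $hi_{0} = qe$ and $hi_{1} = qc$. We have $pqe = pqc = wt$, so
there is a loop
\begin{equation*}
(1,wt) \xrightarrow{i_{0}} (\sigma,ph) \xleftarrow{i_{1}} (1,wt)
\end{equation*}
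in $H(T,B')$. By 4), it is homotopic to the image of a loop at $(1,t)$
in $H(T,B)$.

The forgetful functors $H(T,B) \to \Ho(\M/B)$ and $H(T,B') \to
\Ho(\M/B')$ invert all morphisms, so they factor through the
fundamental groupoids. They also commute with $w_{\ast}$. We therefore
have an automorphism $\tau$ of $t$ in $\Ho(\M/B)$ with $w_{\ast}(\tau)
= i_{1}^{-1}i_{0}$. In $\Ho(\M/B')$,
\begin{equation*}
q \cdot w_{\ast}(e) = hi_{0} = hi_{1} \cdot w_{\ast}(\tau)
= q \cdot w_{\ast}(c\tau).
\end{equation*}
The object $p$ of $\M/B'$ is fibrant, and $g$ is its pullback. Hence
$x \mapsto q \cdot w_{\ast}(x)$ is the derived adjunction bijection
\begin{equation*}
\Ho(\M/B)(t,g) \cong \Ho(\M/B')(wt,p).
\end{equation*}
It follows that $e = c\tau$ in $\Ho(\M/B)$, so $e$ is a weak
equivalence.
\end{proof}

In particular, if all maps $\Phi$ induce equivalences of fundamental
groupoids, then they are all weak equivalences. The condition on
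$\pi_{1}$ in 4) cannot be removed, by Theorem \ref{th marked}.

\section{Toposes}

For a topos, the information about loops which was assumed in the last
section can be extracted from $\phi$ itself.

\begin{theorem}\label{th topos}
Suppose that $\M$ is a topos, with a closed model structure whose
cofibrations are the monomorphisms.
\begin{itemize}
\item[1)] The function $\phi$ is a bijection for all fibrant $X$ and
all $Y$ if and only if $\M$ is right proper.
\item[2)] The function $\phi$ is a bijection for all $X$ and $Y$ if
and only if $\M$ is right proper and its weak equivalences are closed
under finite products.
\end{itemize}
\end{theorem}

Here is what the proof requires. In a topos, pullback preserves
colimits, and the union of two subobjects is their pushout over the
intersection. All objects of $\M$ are cofibrant, so the gluing lemma
\cite[II.8]{GJ} applies: a termwise weak equivalence between diagrams
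$X \leftarrow A \to A'$, with $A \to A'$ monic in both, induces a weak
equivalence of pushouts. We also use Ken Brown's lemma \cite{Br} in
the following form:
\begin{itemize}
\item[$(\ast)$] If $E \to B'$ is a fibration and $\theta: E \to E$ is
a weak equivalence over $B'$, then the endomorphism $1 \times \theta$
of $U \times_{B'} E$ is a weak equivalence for every map $U \to B'$.
\end{itemize}

Write $\partial I = \ast \sqcup \ast$, with points $0$ and $1$. Factor
$\partial I \to \ast$ as a monomorphism $\partial I \to I$ followed by
a trivial fibration. Each projection $X \times I \to X$ is then a
trivial fibration, and $X \times I$ is a cylinder object for $X$. Let
$S = I/\partial I$, with its base point $\ast$. For a subobject $A
\subset X$, put
\begin{equation*}
X[A] = (X \times \ast) \cup (A \times S) \subset X \times S.
\end{equation*}
This object contains $X$, and it is the pushout of the diagram
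\begin{equation}\label{eq loops}
X \leftarrow A \times \partial I \to A \times I.
\end{equation}
One should think of it as $X$ with a loop attached at each point of
$A$.

Fix a pullback square (\ref{eq square}) in which $w$ is a trivial
cofibration and $p$ is a fibration. Then $w$ and $q$ identify $B$ and
$P$ with subobjects of $B'$ and $E$. We apply Lemma \ref{lem test}
twice, first to the square obtained by attaching loops, and then to
the original square.

\begin{lemma}\label{lem loops}
If $\phi$ is a bijection for all fibrant $X$ and all $Y$, then the
inclusion $E[P] \subset E \times S$ is a weak equivalence.
\end{lemma}

\begin{proof}
Put $U = B'[B]$. The inclusion of $U$ in $B'[B'] = B' \times S$ is a
weak equivalence, by the gluing lemma applied to (\ref{eq loops}). The
square
\begin{equation*}
\xymatrix{
E[P] \ar[r] \ar[d] & E \times S \ar[d]^{p \times 1} \\
U \ar[r] & B' \times S
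}
\end{equation*}
is a pullback, and $p \times 1$ is a fibration. In particular $E[P] =
U \times_{B'} E$. Under this identification the subobject $E$ consists
of the pairs $(p(x),x)$, where $p(x) \in B' \subset U$. Here and
below, formulas refer to generalized elements.

Let $e$ be an endomorphism of $E[P]$ which satisfies the two
conditions of Lemma \ref{lem test} for this square, with $c=1$. Then
$e = (\pr_{U},\epsilon)$, where $\epsilon: E[P] \to E$ is a map over
$B'$ with $\epsilon \simeq \pr_{E}$. The restriction $\theta =
\epsilon\vert_{E}$ is a map over $B'$ with $\theta \simeq 1_{E}$, so
it is a weak equivalence. We show that $e$ is a weak equivalence by
comparing it with $1 \times \theta$. The comparison is a form of the
familiar deformation of the diagonal of a square to an edge.

Let $\beta: P \times I \to U$ and $\eta: P \times I \to E$ be the
composites of the canonical map $P \times I \to E[P]$ with $\pr_{U}$
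and $\epsilon$. Both $\beta(z,t)$ and $\eta(z,t')$ lie over $pq(z) \in
B'$, so there is a map
\begin{equation*}
m: P \times I \times I \to U \times_{B'} E, \qquad
m(z,t,t') = (\beta(z,t),\eta(z,t')).
\end{equation*}
If $t \in \partial I$, then $m(z,t,t')$ is the element $\eta(z,t')$ of
the subobject $E$. If $t' \in \partial I$, then $\eta(z,t') = \theta
q(z)$.

Let $\delta: I \to I$ be either the constant map $0$ or the identity,
and put $s_{\delta}(z,t) = (z,t,\delta(t))$. In both cases $\delta$
preserves $\partial I$, so the diagram
\begin{equation*}
\xymatrix@C=36pt{
E \ar[d]_{\theta}
& P \times \partial I \ar[l]_-{q(z)} \ar[r] \ar[d]^{s_{\delta}}
& P \times I \ar[d]^{s_{\delta}} \\
E & P \times \partial I \times I \ar[l]^-{\eta(z,t')} \ar[r]
& P \times I \times I
}
\end{equation*}
commutes. The pushout of the top row is $E[P]$; let $C$ be the pushout
of the bottom row. The maps $s_{\delta}$ are sections of trivial
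fibrations, so the gluing lemma gives two weak equivalences
\begin{equation*}
j_{0},\ j_{\mathrm{id}}: E[P] \to C.
\end{equation*}
The map $m$ and the inclusion of $E$ together define a map $\bar{m}: C
\to E[P]$.

Both $\bar{m}j_{0}$ and $\bar{m}j_{\mathrm{id}}$ restrict to $\theta$
on $E$. On $P \times I$ they are given by $(\beta(z,t),\theta q(z))$
and $(\beta(z,t),\eta(z,t))$ respectively. Hence
\begin{equation*}
\bar{m}j_{0} = 1 \times \theta, \qquad \bar{m}j_{\mathrm{id}} = e.
\end{equation*}
The first equation and $(\ast)$ show that $\bar{m}$ is a weak
equivalence. The second then shows that $e$ is a weak equivalence, and
Lemma \ref{lem test} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th topos}]
Statement 2) follows from 1) and Theorem \ref{th main}, and the ``if''
part of 1) is Remark \ref{rem fibrant source}.

Suppose that $\phi$ is a bijection for all fibrant $X$ and all $Y$. By
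Lemma \ref{lem reduce}, it is enough to show that $q$ is a weak
equivalence in each square (\ref{eq square}) for which $w$ is a
trivial cofibration and $B'$ is fibrant. Let $e: P \to P$ satisfy
$ge=g$ and $qe \simeq q$. By Lemma \ref{lem test}, it is enough to
show that $e$ is a weak equivalence.

The object $E$ is fibrant, so there is a homotopy $h: P \times I \to
E$ from $q$ to $qe$. Both ends of $ph$ are equal to $pq$, and
therefore $p$ and $ph$ define a map $E[P] \to B'$. The inclusion $E[P]
\subset E \times S$ is a trivial cofibration by Lemma \ref{lem loops},
so this map extends to $E \times S$. In other words, $ph$ extends to a
homotopy $\lambda: E \times I \to B'$ from $p$ to $p$.

Consider the diagram
\begin{equation*}
\xymatrix@C=36pt{
(E \times 0) \cup (P \times I) \ar[r]^-{(1,h)} \ar[d] & E \ar[d]^{p} \\
E \times I \ar[r]_-{\lambda} \ar@{.>}[ur]_{K} & B'
}
\end{equation*}
The inclusion of $E \times 0$ in the union is a pushout of the trivial
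cofibration $P \times 0 \to P \times I$. By the two of three axiom the
left hand monomorphism is a weak equivalence, so the lift $K$ exists.

Let $\theta: E \to E$ be the restriction of $K$ to $E \times 1$. It is
homotopic to the identity, and is thus a weak equivalence. It
satisfies $p\theta = p$ and $\theta q = qe$. Together with $ge=g$,
this says that $e$ is the endomorphism $1 \times \theta$ of $P = B
\times_{B'} E$. It is a weak equivalence by $(\ast)$.
\end{proof}

\begin{remark}
By Rezk's criterion, right properness depends only on the weak
equivalences of $\M$. The same holds for the other conditions in part
2) of Theorem \ref{th topos}. That statement is therefore valid for
any model structure which has the same weak equivalences as one
covered by the theorem, such as the projective version of a
localization of simplicial presheaves.
\end{remark}

\begin{example}
The two conditions in part 2) of Theorem \ref{th main} are
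independent.

The rational homology localization of simplicial sets is not right
proper \cite[\S 2]{R}, and neither is the Joyal model structure (see
\cite{M}). By Theorem \ref{th topos}, in each of them $\phi$ fails to
be a bijection for some fibrant $X$ and some $Y$. Their weak
equivalences are closed under finite products, so by Theorem \ref{th
main} they are not $\pi_{0}$-proper.

On the other hand, the slice of the standard model category of
simplicial sets over $\Delta^{1}$ is right proper, and hence
$\pi_{0}$-proper. In this slice, the product of the weak equivalence
$\{0\} \to \Delta^{1}$ with the object $\{1\}$ is the map $\emptyset
\to \{1\}$, which is not a weak equivalence.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC}
K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal
animae}, arXiv:2608.19870 (2026).

\bibitem{Br}
K.S.~Brown, \emph{Abstract homotopy theory and generalized sheaf
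cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{C}
D.-C.~Cisinski, \emph{Invariance de la $K$-th\'eorie par
\'equivalences d\'eriv\'ees}, J. K-Theory \textbf{6} (2010), 505--546.

\bibitem{D}
D.~Dugger, \emph{Classification spaces of maps in model categories},
arXiv:math/0604537 (2006).

\bibitem{DK}
W.G.~Dwyer and D.M.~Kan, \emph{Calculating simplicial localizations},
J. Pure Appl. Algebra \textbf{18} (1980), 17--35.

\bibitem{GJ}
P.G.~Goerss and J.F.~Jardine, \emph{Simplicial Homotopy Theory},
Progress in Mathematics, vol.~174, Birkh\"auser, 1999.

\bibitem{J}
J.F.~Jardine, \emph{Cocycle categories}, arXiv:math/0605198 (2006).

\bibitem{L}
Z.L.~Low, \emph{Cocycles in categories of fibrant objects},
arXiv:1502.03925 (2015).

\bibitem{M}
N.J.~Meadows, \emph{Cocycles in local higher category theory},
arXiv:1802.06838 (2018).

\bibitem{R}
C.~Rezk, \emph{Every homotopy theory of simplicial algebras admits a
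proper model}, Topology Appl. \textbf{119} (2002), 65--94. Numbering
as in arXiv:math/0003065.

\end{thebibliography}

\end{document}
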